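\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\done}{\hfill$\Box$}
\newcommand{\Oh}{\mathcal{O}}
\title{A short proof and a linear time bound for the weighted stable set
problem in \{claw, net\}-free graphs with $\alpha(G)\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nobili and Sassano proved that deleting a suitable clique from a connected
\{claw, net\}-free graph $G(V,E)$ with $\alpha(G)\ge 4$ leaves at most two
clique-strips, and deduced that a maximum weight stable set of $G$ can be
found in $\Oh(|V|\sqrt{|E|})$ time. We give a short proof of both results.
The clique is one side of the second neighborhood of a node, and the strips
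consist of breadth-first layers. The optimization is done on the unmodified
graph by a recurrence with constant work per node. An additional averaging
argument lowers the running time to $\Oh(|E|)$.
\end{abstract}

\section{Introduction}

Given a graph $G(V,E)$ and weights $w:V\to\mathbb{R}$, the \emph{Maximum
Weight Stable Set Problem (MWSSP)} is to find a heaviest \emph{stable set},
that is, a heaviest set of nodes no two of which are adjacent. We write
$\alpha(W)$ for the largest size of a stable subset of $W\subseteq V$, and
$\alpha(G)=\alpha(V)$. Graphs are given by adjacency lists, and weights are
added and compared at unit cost.

The set $N[W]$ consists of $W$ and all the nodes with a neighbor in $W$, and
$N(W)=N[W]\setminus W$. The subgraph induced by $W$ is $G[W]$. Two disjoint
sets are \emph{null} to each other if no edge joins them, and a node is
\emph{universal} to a set if it is adjacent to all its members. Paths, claws,
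nets and squares are always induced. A \emph{claw} $(c:x,y,z)$ has the edges
$cx,cy,cz$. A \emph{net} $(x,y,z:x',y',z')$ has the triangle $xyz$ and the
edges $xx',yy',zz'$. A \emph{square} is a cycle on four nodes.

A \emph{clique-strip} is a connected graph whose nodes are partitioned into
cliques $K_1,\dots,K_p$ so that $K_i$ is null to $K_j$ whenever $|i-j|\ge2$.
A pair $(K,K')$ of disjoint cliques is \emph{square-semi-homogeneous} in $G$
if, for every square $C\subseteq K\cup K'$, each node of $V\setminus C$ is
universal to $C\cap K$, universal to $C\cap K'$, or null to $C$. Both notions
are taken from \cite{NS}; the second weakens a notion of Oriolo, Pietropaoli
and Stauffer \cite{OPS}.

For \{claw, net\}-free graphs the MWSSP was solved in $\Oh(|V|^4)$ time by
Pulleyblank and Shepherd \cite{PS} and in $\Oh(|V||E|)$ time by Faenza, Oriolo
and Stauffer \cite{FOS}. Nobili and Sassano \cite{NS} reached
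$\Oh(|V|\sqrt{|E|})$ for connected graphs with $\alpha(G)\ge4$. They first find
a clique $X$ such that $G-X$ consists of at most two clique-strips in which
consecutive cliques are square-semi-homogeneous. This step goes through
canonical stable sets, wings, regular nodes and two kinds of bisimplicial
cliques. They then turn $G-X$ into an interval graph by repeatedly adding
diagonals to squares, and prove that each addition preserves claw-freeness,
square-semi-homogeneity and the relevant optima. Finally they solve $|X|+1$
problems on the interval graph.

We keep their plan of deleting a clique and trying each of its nodes, but we
carry out both steps differently and need none of the tools just listed. The
decomposition (Theorem~\ref{structure}) is read off three suitably spaced
nodes, with the help of one observation about paths on four nodes. The squares
are left where they are: they cost one extra term in the usual recurrence for
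interval graphs (Theorem~\ref{recurrence}). This gives the bound of \cite{NS}.
Choosing the three nodes by averaging (Lemma~\ref{thin}) gives a linear bound,
which to our knowledge is new.

To start the algorithm we need four pairwise non-adjacent nodes. We get them
from the same routine as \cite{NS}. It is the only outside result used for the
$\Oh(|V|\sqrt{|E|})$ bound.

\begin{Proposition}[\cite{NS3}]\label{four}
A stable set of size $\min\{\alpha(G),4\}$ in a connected claw-free graph
$G(V,E)$ can be found in $\Oh(|E|)$ time. \done
\end{Proposition}

\section{Paths and layers}

\begin{Lemma}\label{path}
Let $P=(a,b,c,d)$ be a path in a \{claw, net\}-free graph, and let $z\notin P$
be adjacent to $b$ or $c$ but to neither $a$ nor $d$. Then
$N(z)\subseteq N[P]$.
\end{Lemma}

\emph{Proof}. By symmetry assume that $z$ is adjacent to $b$. Since
$(b:a,c,z)$ is not a claw, $z$ is also adjacent to $c$. A neighbor $y$ of $z$
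outside $N[P]$ would give the net $(b,c,z:a,d,y)$. \done

The \emph{layers} of a graph from a set $L_0$ of nodes are the sets $L_i$ of
nodes at distance $i$ from $L_0$. A \emph{parent} of a node in $L_i$ is a
neighbor of it in $L_{i-1}$. Layers whose indices differ by two or more are
null to each other; we use this without further mention.

Part (iii) of the next lemma is known: it is the reason why the algorithm of
\cite{PS} applies to \{claw, net\}-free graphs, and a similar proof appears in
\cite[Lemma~5.2]{Fiorini}. Layers that are cliques are also used in
\cite{HK,NS}.

\begin{Lemma}\label{layers}
Let $L_0,L_1,\dots$ be the layers of a \{claw, net\}-free graph from $L_0$.
\begin{description}
\item[(i)] For $i\ge2$, non-adjacent nodes of $L_i$ have no common parent.
\item[(ii)] For $i\ge3$ we have $\alpha(L_i)\le\alpha(L_{i-1})$. In
particular, if $L_2$ is a clique then so are all later layers.
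\item[(iii)] If $L_0=\{s\}$, then $\alpha(L_i)\le2$ for every $i$.
\end{description}
\end{Lemma}

\emph{Proof}. (i) If $u$ were a common parent of the non-adjacent nodes
$v,v'$, a parent $z$ of $u$ would give the claw $(u:v,v',z)$.

(ii) Choose a parent for each node of a stable subset of $L_i$. By (i) these
parents are distinct. Suppose that the parents $u,u'$ of $v,v'$ are adjacent.
Then $P=(v,u,u',v')$ is a path, by (i). Let $z$ be a parent of $u$. A parent of
$z$ lies in $L_{i-3}$ and hence outside $N[P]$, contrary to Lemma~\ref{path}.
So the chosen parents form a stable set.

(iii) Claw-freeness gives $\alpha(L_1)\le2$, and by (ii) it remains to treat
$L_2$. Suppose that $v_1,v_2,v_3\in L_2$ are pairwise non-adjacent, with
parents $u_1,u_2,u_3$. By (i), $u_j$ is not adjacent to $v_k$ for $j\ne k$.
Two of the parents are adjacent, so we may assume that $P=(v_1,u_1,u_2,v_2)$
is a path. Lemma~\ref{path} with $z=s$ shows that $u_3$ is adjacent to $u_1$
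or $u_2$. The same lemma with $z=u_3$ gives $v_3\in N[P]$, which is false.
\done

\section{Frames}

The decomposition will be built around three nodes, which play the part of a
center and of one marker on each side of it.

\begin{Definition}
A \emph{frame} in a connected graph is a triple of nodes $(r,s,t)$ such that
$r$ and $t$ are at distance $2$ from $s$ and at distance at least $3$ from each
other, and some node is at distance $3$ from $s$. \done
\end{Definition}

\begin{Theorem}\label{frame}
Every connected \{claw, net\}-free graph $G(V,E)$ with $\alpha(G)\ge4$ has a
frame, and one can be found in $\Oh(|E|)$ time.
\end{Theorem}

\emph{Proof}. Call two nodes \emph{linked} if their distance is $2$. Take a
stable set $S$ of size $4$ (Proposition~\ref{four}). We modify $S$ until it is
connected by links, by growing a subset $C\subseteq S$ with that property.
Initially $C$ is a single node.

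While $C\ne S$, let $(p_0,\dots,p_k)$ be a shortest path from $C$ to
$S\setminus C$. Then $k\ge2$, and $p_2$ is linked to $p_0$ and lies outside
$N[C]$. If $k=2$, add $p_2$ to $C$. If $k\ge3$, then $p_1$ is null to
$S\setminus C$, so by claw-freeness $p_2$ has at most one neighbor in
$S\setminus C$. Replace that neighbor (or any node of $S\setminus C$, if there
is no such neighbor) by $p_2$, and add $p_2$ to $C$. The set $S$ stays stable.

After three rounds $C=S$. By Lemma~\ref{layers}(iii), each node of $S$ is
linked to at most two others. Hence $S$ can be listed as $q,r,s,t$ with
consecutive nodes linked, and then neither $r,t$ nor $q,s$ are linked. Both
pairs are therefore at distance at least $3$, and $(r,s,t)$ is a frame. The
construction takes a constant number of breadth-first searches. \done

The following refinement is needed only for the linear time bound.

\begin{Lemma}\label{thin}
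In Theorem~\ref{frame} we may also require that only $\Oh(|E|/|V|)$ nodes are
at distance $2$ from $s$.
\end{Lemma}

\emph{Proof}. Let $L_0,\dots,L_d$ be the non-empty layers from any node $v_0$.
By Lemma~\ref{layers}(iii), $\alpha(G)\le2d+1$. Tur\'an's theorem, in the form
$|V|^2\le\alpha(G)(2|E|+|V|)$, gives $|V|/d=\Oh(|E|/|V|)$. So it suffices to
have $\Oh(|V|/d)$ nodes at distance $2$ from $s$. If $d\le4$, any frame will
do.

Otherwise let $(v_0,\dots,v_d)$ be a shortest path to $L_d$. For
$3\le i\le d-2$ the triple $(v_{i-2},v_i,v_{i+2})$ is a frame, and the nodes at
distance $2$ from $v_i$ lie in $L_{i-2}\cup\dots\cup L_{i+2}$. Each node
belongs to at most five of these $d-4$ unions. We choose the smallest union,
which has at most $5|V|/(d-4)\le25|V|/d$ nodes. \done

\section{The structure of \{claw, net\}-free graphs}

Together with Theorem~\ref{frame}, the next statement gives the decomposition
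theorem of \cite{NS}.\footnote{The abstract of \cite{NS} words the result in
terms of a \emph{strongly bisimplicial} clique, which that paper formally
defines as a maximal clique whose neighborhood splits into two cliques null to
each other. The theorem proved there is the one given here. Such a maximal
clique is only one of two alternatives in its proof, and it need not exist:
take a square and add, for each side, a node adjacent to the two ends of that
side.}

\begin{Theorem}\label{structure}
Let $(r,s,t)$ be a frame in a connected \{claw, net\}-free graph $G(V,E)$.
There is a clique $X$, all of whose nodes are at distance $2$ from $s$, such
that $G-X$ has at most two components and each is a clique-strip. Every pair
of consecutive cliques in these strips is square-semi-homogeneous in $G$.
The clique $X$ and the cliques of the strips can be found in $\Oh(|E|)$ time.
\end{Theorem}

\emph{Proof}. Let $L_0,L_1,\dots$ be the layers of $G$ from $s$, and put
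\[
R=L_2\cap N[r],\qquad X=L_2\cap N[t],\qquad
A=L_1\cap N(R),\qquad B=L_1\cap N(X).
\]
Since $N[r]\cap N[t]=\emptyset$, the sets $R$ and $X$ are disjoint, $t$ is
null to $R$, and $r$ is null to $X$.

\emph{Claim (i). The sets $R$ and $X$ are cliques that partition $L_2$.
Moreover $A\cap B=\emptyset$, so $A$ is null to $X$ and $B$ is null to $R$.}

\emph{Proof.} We have $\alpha(L_2)\le2$ by Lemma~\ref{layers}(iii). A node of
$L_2\setminus(R\cup X)$ would form a stable triple with $r$ and $t$. So would
two non-adjacent nodes of $R$ with $t$, or two of $X$ with $r$. This proves the
first assertion.

Suppose that $z\in L_1$ is adjacent to $r'\in R$ and to $t'\in X$. By
Lemma~\ref{layers}(i), the neighbors of $z$ in $L_2$ form a clique. Thus
$r't'\in E$, and $z$ is adjacent to neither $r$ nor $t$. Now $P=(r,r',t',t)$ is
a path and Lemma~\ref{path} gives $s\in N[P]$, which is impossible as
$P\subseteq L_2$.

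\emph{End of Claim (i).}

The layer $L_3$ is not empty. Exchanging $r$ and $t$ if necessary, we assume
that some node of $R$ has a neighbor in $L_3$. We use three more families of
layers, each taken in an induced subgraph of $G$.

\begin{itemize}
\item Let $D_0,D_1,\dots$ be the layers of $G-X$ from $s$. Then $D_1=L_1$,
$D_2=R$ and $D_3\ne\emptyset$. By Lemma~\ref{layers}(ii), $D_3,D_4,\dots$ are
cliques.

\item Let $U$ be the set of nodes of $G-X$ outside the component of $s$. The
graph $G[N[s]\cup X\cup U]$ is connected, and its layers from $s$ are
$\{s\},L_1,X,U_3,U_4,\dots$, where the sets $U_i$ partition $U$. They are
cliques, by the same lemma.

\item Let $M_0,M_1,\dots$ be the layers of $G[N[s]\cup R\cup D_3]$ from
$M_0=D_3$. Then
\begin{equation}\label{M}
\emptyset\ne M_1\subseteq R\subseteq M_1\cup M_2\subseteq R\cup A .
\end{equation}
Each node of $M_1$ has a neighbor in $L_1$, so $s\in M_3$. Hence
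$M_1,\dots,M_4$ partition $N[s]\cup R$.
\end{itemize}

\emph{Claim (ii). The layer $M_2$ is a clique.}

\emph{Proof.} Suppose that $a,a'\in M_2$ are non-adjacent, with parents
$y,y'\in M_1\subseteq R$. By Lemma~\ref{layers}(i), $ay',a'y\notin E$. As $R$
is a clique, (\ref{M}) gives $a,a'\in A$. Let $b\in B$ be a neighbor of $t$.
By Claim (i), $by,ta,ta'\notin E$. Since $(s:a,a',b)$ is not a claw, we may
assume $ab\in E$. Since $(b:a,a',t)$ is not a claw, $a'b\notin E$. Then
$(s,a,b:a',y,t)$ is a net, a contradiction.

\emph{End of Claim (ii).}

By Lemma~\ref{layers}(ii), $M_3$ and $M_4$ are cliques as well. Omitting empty
sets, the components of $G-X$ are therefore the clique-strips
\[
(M_4,M_3,M_2,M_1,D_3,D_4,\dots)\qquad\mbox{and}\qquad(U_3,U_4,\dots).
\]
They are found by a constant number of breadth-first searches.

\emph{Claim (iii). Consecutive cliques $K,K'$ of these strips are
square-semi-homogeneous in $G$.}

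\emph{Proof.} Suppose that a node $x$ violates the condition for a square
$(u,v,v',u')$ with $u,u'\in K$ and $v,v'\in K'$. Then $x$ has a neighbor on the
square, but at most one in each of $\{u,u'\}$ and $\{v,v'\}$. By claw-freeness
$x$ is adjacent to two consecutive nodes of the square, so we may assume that
its neighbors there are exactly $u'$ and $v'$. Thus $x$ lies in neither $K$
nor $K'$ but has neighbors in both, which forces $x\in X$. As $X$ is null to
$U_4,U_5,\dots$, the square lies in the first strip. Up to exchanging $K$ and
$K'$, one of the two cases below occurs. In each case we take a parent $z$ of
$u'$ in the family of layers concerned, and check that $zx\notin E$.

\emph{Case (a): $u,u'\in D_i$ and $v,v'\in D_{i+1}$, with $i\ge2$.} This
includes the pair $(M_1,D_3)$. If $i=2$ then $z\in A$, so $zx\notin E$. If
$i\ge3$, let $b\in B$ be a neighbor of $x$. Both $z$ and $v'$ lie in
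$R\cup L_3\cup L_4\cup\dots$, which is null to $b$. Since $(x:b,z,v')$ is not a
claw, $zx\notin E$.

\emph{Case (b): $u,u'\in M_i$ and $v,v'\in M_{i+1}$, with $1\le i\le3$.} If
$v'\in R$, then (\ref{M}) gives $i=1$ and $u\in R$, although $uv'\notin E$. So
$v'$ is a neighbor of $x$ in $N[s]$, that is, $v'\in B$. As $B$ is null to $R$,
we get $u'\notin R$ and hence $u'\in B$ too. By (\ref{M}), $i=3$. The node
$z\in M_2\subseteq R\cup A$ is adjacent to $u'\in B$, so $z\in A$ and
$zx\notin E$.

In both cases let $y$ be a parent of $z$. Lemma~\ref{path}, applied to the
path $(v,u,u',x)$ and to $z$, shows that $y$ has a neighbor on that path. Since
$y$ lies in layer $i-2$, this neighbor is $x$. Next, $y$ has a parent $y'$: in
case (a) because $yx\in E$ implies $y\ne s$, and in case (b) because
$y\in M_1$. Since $(y:y',z,x)$ is not a claw, $y'x\in E$. Then
$(x,u',v':y',z,v)$ is a net, a contradiction.

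\emph{End of Claim (iii).} \done

The last step of Claim (iii) reproves a special case of the lemma of
Brandst\"adt and Dragan \cite{BD} on the graph $S_3^-$, which is formed here by
the square together with $z$ and $x$.

\section{The Maximum Weight Stable Set Problem on \{claw, net\}-free graphs}

Let $G$ and $X$ be as in Theorem~\ref{structure}, and list the cliques of the
two strips, one strip after the other, as $K_1,\dots,K_p$. Number the nodes of
$G-X$ as $1,\dots,n$, taking first $K_1$, then $K_2$, and so on. Within each
$K_i$, take the nodes by non-decreasing number of neighbors in $K_{i+1}$ (with
$K_{p+1}=\emptyset$). We identify each node with its number. For a node $v$ of
$G-X$ put
\[
\ell(v)=\min\,(N[v]\setminus X),\qquad
J(v)=\{u:\ \ell(v)<u<v,\ uv\notin E\}.
\]
The non-neighbors of $v$ that precede it are thus $1,\dots,\ell(v)-1$ and the
nodes of $J(v)$. If $J(v)\ne\emptyset$, let $h(v)$ be a node of maximum weight
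in $J(v)$. In that case $\ell(v)$ and $J(v)$ lie in the clique just before that
of $v$.

All this takes $\Oh(|E|)$ time. Indeed, sort each clique by insertion. Then,
for each $v\in K_{i+1}$, mark its neighbors and scan $K_i$. The cost is linear
because $\sum_i|K_i||K_{i+1}|\le\sum_i|K_i|^2\le2|E|+|V|$.

The next lemma says that, once $v$ has been chosen, the nodes of $J(v)$ are
interchangeable. It parallels the fact that, in a $(3+1)$-free poset, two
elements with incomparable up-sets have the same down-set (see
\cite{Skandera,GMR}). The neighborhoods are taken in $G$, so the lemma also
accounts for the nodes of $X$.

\begin{Lemma}\label{exchange}
For every $u'\in J(v)$ we have $N[v]\cup N[u']=N[v]\cup N[\ell(v)]$.
\end{Lemma}

\emph{Proof}. Write $u=\ell(v)$, with $u,u'\in K_i$ and $v\in K_{i+1}$. The
node $u'$ has at least as many neighbors in $K_{i+1}$ as $u$, and $v$ is
adjacent to $u$ but not to $u'$. So some $v'\in K_{i+1}$ is adjacent to $u'$
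but not to $u$, and $(u,v,v',u')$ is a square. Let $y\notin N[v]$. If
$y\in N[u]\setminus N[u']$, then $(u:v,u',y)$ is a claw. If
$y\in N[u']\setminus N[u]$, then $y$ lies outside the square and is adjacent to
$u'$ but to neither $u$ nor $v$. This contradicts the square-semi-homogeneity
of $(K_i,K_{i+1})$. \done

Fix a set $Y\subseteq X$ with $|Y|\le1$, and let $W=V\setminus(X\cup N[Y])$.
The stable sets of $G$ that meet $X$ exactly in $Y$ are the sets $Y\cup T$,
where $T$ is a stable subset of $W$. Let $g(v)$ be the maximum weight of a
stable subset of $W\cap\{1,\dots,v\}$, with $g(0)=0$. Let $f(v)$ be the maximum
weight of a stable subset of $W$ whose largest node is $v$, with
$f(v)=-\infty$ if $v\notin W$.

\begin{Theorem}\label{recurrence}
We have
\begin{align*}
f(v)&=w(v)+\max\{\,g(\ell(v)-1),\ f(h(v))\,\} && (v\in W),\\
g(v)&=\max\{\,g(v-1),\ f(v)\,\} && (1\le v\le n),
\end{align*}
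where the term $f(h(v))$ is omitted if $J(v)=\emptyset$.
\end{Theorem}

\emph{Proof}. The second equation is immediate. For the first, let
$v\in W\cap K_{i+1}$. Every subset of $\{1,\dots,\ell(v)-1\}$ is null to $v$.
So is every stable set with largest node $h(v)$, because its other nodes lie in
$K_1\cup\dots\cup K_{i-1}$. Hence $f(v)$ is at least the right-hand side.

Conversely, let $T\cup\{v\}$ attain $f(v)$, with $v\notin T$. If
$T\cap J(v)=\emptyset$, then $T$ has weight at most $g(\ell(v)-1)$. Otherwise
$T$ consists of one node $u'\in J(v)$ and a subset $T'$ of
$K_1\cup\dots\cup K_{i-1}$. The set $T'\cup Y$ avoids $N[v]\cup N[u']$, which
equals $N[v]\cup N[h(v)]$ by Lemma~\ref{exchange}. It follows that $h(v)\in W$
and that $T'\cup\{h(v)\}$ is stable. Its largest node is $h(v)$, and
$w(h(v))\ge w(u')$. So $T$ has weight at most $f(h(v))$. \done

Without the term $f(h(v))$ this is the standard recurrence for interval graphs
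(see \cite{MORC}). We can now assemble the algorithm.

\begin{Theorem}\label{main}
The MWSSP in a connected \{claw, net\}-free graph $G(V,E)$ with
$\alpha(G)\ge4$ can be solved in $\Oh(|V|\sqrt{|E|})$ time, and indeed in
$\Oh(|E|)$ time.
\end{Theorem}

\emph{Proof}. Find a frame by Theorem~\ref{frame}, and the clique $X$ and the
strips by Theorem~\ref{structure}. Compute the numbering, $\ell$ and $h$; these
do not depend on $Y$. For each of the $|X|+1$ choices of $Y$, mark $W$,
evaluate the recurrence of Theorem~\ref{recurrence} for $v=1,\dots,n$, and
trace back a set $T$ attaining $g(n)$. Each choice takes $\Oh(|V|)$ time. A
stable set meets the clique $X$ in at most one node, so the heaviest of the
sets $Y\cup T$ is optimal.

The total time is $\Oh(|E|+|V||X|)$. As $X$ is a clique,
$|X|=\Oh(\sqrt{|E|})$; together with $|E|\le|V|\sqrt{|E|}$ this gives the first
bound. If the frame is chosen as in Lemma~\ref{thin}, then
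$|X|=\Oh(|E|/|V|)$, which gives the second. \done

\end{document}
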